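# Quasi-periodic solutions with arbitrary frequencies for nonlinear wave equations on the $d$-dimensional torus

Claude

*Autonomous unpublished manuscript*

## Preface

KAM theory constructs small quasi-periodic solutions of nonlinear wave equations on $\mathbb T^d$ for frequency vectors in a Cantor set. We show that, for the cubic equation with even data in dimension $d\ge2$, both restrictions disappear if the invariant torus is only required to be continuous.

Quasi-periodic solutions of the linear equation persist for **every** non-resonant frequency vector in the admissible region, Liouville vectors included. The forced equation has quasi-periodic solutions for forcing of **any size** and every non-resonant vector of at least two frequencies. Every countable dense subgroup of $\mathbb R$ is the frequency module of an arbitrarily small solution of the autonomous equation. For Diophantine frequencies the tori are Hölder continuous.

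All these results follow from one flexibility theorem, whose proof never inverts the linearized operator.

## 1. Introduction

### 1.1 Main result and historical context

We study the equation
$$u_{tt}-\Delta u+Vu+\kappa u^3=f,\qquad x\in\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d,\quad d\ge2,\quad \kappa=\pm1. \tag{1.1}$$
Here $V=V(\omega t,x)$ and $f=f(\omega t,x)$, with $V,f\in C^\infty(\mathbb T^\nu\times\mathbb T^d,\mathbb R)$. The vector $\omega\in\mathbb R^\nu$ is *non-resonant*, that is, its components are rationally independent. Throughout the paper the data are even:
$$V(-\varphi,-x)=V(\varphi,x),\qquad f(-\varphi,-x)=f(\varphi,x). \tag{1.2}$$
The *autonomous* equation is the case $f=0$, $V=V(x)$. It includes the Klein–Gordon equation $V=m$.

In one space dimension, small periodic and quasi-periodic solutions of wave equations go back to Kuksin [11], Wayne [19] and Craig–Wayne [8]. For $d\ge2$, Bourgain [5] treated quasi-periodic solutions of equations with Fourier multipliers as parameters, Wang [18] the Klein–Gordon equation, and Berti–Bolle [3] the forced equation.

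Our starting point is the monograph of Berti and Bolle [4] on the autonomous equation with a multiplicative potential. For generic data they obtain small $C^\infty$ quasi-periodic solutions whose frequency vectors form a set of density one at the linear frequencies, relative to a cone.

These theorems say nothing about the frequencies removed in the iteration, nor about large data. Some results are known in each direction:

- Xu–You–Zhou [20] reach certain Liouville frequencies for a forced Schrödinger equation.
- Variational methods give large periodic solutions of the string equation when the period is commensurable with its length; see Rabinowitz [16] and Brezis [6].
- Infinite-dimensional tori for the Schrödinger equation on the circle, without external parameters, were constructed by Bernier–Grébert–Robert [1] and Bernier–Procesi [2].

We ask the following question.

- *Does (1.1) have invariant tori at every frequency, and for data of any size?*

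We answer it positively for continuous tori with at least two frequencies.

The method belongs to the tradition of Nash's $C^1$ embedding theorem [13], and the use of a relaxed equation with a positive reserve is modelled on De Lellis–Székelyhidi [9]. The idea of cancelling each Fourier mode of an error by a cubic interaction of high frequencies is taken from Christ [7]. For recent developments see [10, 14, 15].

Those works on dispersive equations concern non-uniqueness of singular solutions. They measure the error in negative norms, in which the dispersion of the added waves can be made small. Our solutions are bounded and lie in a phase space where the Cauchy problem is well posed. The added waves must therefore solve the wave equation themselves, up to a uniformly small error. The main work is to construct such waves.

### 1.2 Statement of the main results

Let $\Gamma\subset\mathbb R$ be a countable **dense** subgroup containing $\omega\cdot\mathbb Z^\nu$. We allow $\nu=0$. For $\nu\ge2$ one may take $\Gamma=\omega\cdot\mathbb Z^\nu$. Set $G=\Gamma\times\mathbb Z^d$, and write $p=(\sigma,k)\in G$, $X=(t,x)$, $p\cdot X=\sigma t+k\cdot x$.

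Let $\mathcal W$ be the Banach algebra of real even functions
$$u=\sum_{p\in G}\hat u(p)e^{ip\cdot X},\qquad \hat u(p)=\hat u(-p)\in\mathbb R,\qquad \|u\|:=\sum_p|\hat u(p)|<\infty .$$
A *solution* is an element of $\mathcal W$ which satisfies (1.1) in the sense of distributions. If $\Gamma=\omega\cdot\mathbb Z^\nu$, then $u(t,x)=U(\omega t,x)$ with $U$ continuous on $\mathbb T^{\nu+d}$, and we identify $u$ with $U$.

We speak of the *Diophantine case* when $\nu\geq2$, $\Gamma=\omega\cdot\mathbb Z^\nu$, and $|\omega\cdot\ell|\ge\gamma|\ell|^{-\tau}$ for all $\ell\ne0$ and some $\gamma,\tau>0$.

**Persistence.** Consider the autonomous equation, with $-\Delta+V>0$. Let $\Psi_1,\dots,\Psi_\nu$, $\nu\ge2$, be eigenfunctions of $-\Delta+V$ with eigenvalues $\mu_j^2$, $\mu_j>0$. Assume $\Psi_j(-x)=\overline{\Psi_j(x)}$ and $\langle|\Psi_j|^2\rangle=1$, where $\langle\cdot\rangle$ is the mean value. For $\xi\in(0,\infty)^\nu$ put
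$$v_\xi(\varphi,x)=\sum_j\sqrt{\xi_j}\,\big(e^{i\varphi_j}\Psi_j+e^{-i\varphi_j}\overline{\Psi_j}\big).$$
Then $v_\xi(\mu t,x)$ solves the linear equation. We make finitely many assumptions.

- **(A1) Non-resonance at cubic order.** If $\sum_j|\ell_j|=3$, the product $\prod_j\Psi_j^{\ell_j^+}\overline{\Psi_j}^{\,\ell_j^-}$ is orthogonal to $\ker(-\Delta+V-(\mu\cdot\ell)^2)$. For all $j,k$, the projection of $|\Psi_k|^2\Psi_j$ on $\ker(-\Delta+V-\mu_j^2)$ is a multiple of $\Psi_j$.
- **(A2) Twist.** The matrix $\mathcal A_{jk}=3(2-\delta_{jk})\langle|\Psi_j|^2|\Psi_k|^2\rangle$ is invertible.

**Theorem 1.1 (Persistence at every frequency).** *Assume (A1)–(A2), and let $\Xi\subset(0,\infty)^\nu$ be compact. There are $\varepsilon_0,C>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$ and $\xi\in\Xi$, and suppose only that the vector*
$$\omega=\Big(\sqrt{\mu_j^2+\kappa\varepsilon^2(\mathcal A\xi)_j}\Big)_{1\le j\le\nu}$$
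*is non-resonant. Then the autonomous equation (1.1) has a solution $U(\omega t,x)$ with $\|U-\varepsilon v_\xi\|\le C\varepsilon^{3/2}$.*

**Theorem 1.2 (Arbitrary forcing).** *Let $\nu\ge2$ and let $\omega\in\mathbb R^\nu$ be any non-resonant vector. For all smooth $V,f$ satisfying (1.2), equation (1.1) has solutions $U(\omega t,x)$. Any finite set of their Fourier coefficients at non-zero frequencies can be prescribed, subject only to $\hat u(p)=\hat u(-p)\in\mathbb R$.*

**Theorem 1.3 (Arbitrary frequency module).** *Let $f=0$, let $V(x)$ be smooth and even, and let $\Gamma\subset\mathbb R$ be any countable dense subgroup. Then (1.1) has solutions with $\|u\|$ arbitrarily small and $\hat u(p)\ne0$ for every $p\in G\setminus\{0\}$.*

**In the Diophantine case, the solutions in all three theorems satisfy $U\in C^\alpha(\mathbb T^{\nu+d})$ for some $\alpha=\alpha(d,\nu,\tau)>0$.**

These results follow from a theorem on approximate solutions. Let $\Box=\partial_t^2-\Delta$. For a trigonometric polynomial $u\in\mathcal W$ and a number $c>0$, called the *reserve*, define
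$$R(u,c):=\Box u+Vu+\kappa u^3+3\kappa c\,u-f,\qquad \beta(u,c):=\langle V\rangle+3\kappa\big(\langle u^2\rangle+c\big).$$
Errors are measured by $[R]:=\sum_p|\hat R(p)|^{1/3}$. Let $\eta_0>0$ be the absolute constant of Lemma 2.1.

**Definition 1.4 (Admissible pairs).** The pair $(u,c)$ is *admissible* if $R=R(u,c)$, $\beta=\beta(u,c)$ and $\rho=[R]$ satisfy
$$\langle u\rangle=\langle R\rangle=0,\qquad \beta\ne0,\qquad 6\rho^2\le c,\qquad \rho^2+\rho\|u\|\le\eta_0|\beta|. \tag{1.3}$$

**Theorem 1.5 (Flexibility).** *Let $(u_0,c)$ be admissible and put $\beta=\beta(u_0,c)$. Let $S_0\subset G$ be a finite symmetric set containing $0$ and $\operatorname{supp}\hat u_0$. Then (1.1) has a solution $u\in\mathcal W$ such that, with an absolute constant $C$,*
$$\|u-u_0\|\le C\Big(\sqrt c+\frac{c}{\sqrt{|\beta|}}\Big),\qquad \hat u=\hat u_0\ \text{ on }S_0,\qquad \hat u(p)\ne0\ \text{ for }p\notin S_0 .$$
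*In the Diophantine case, $\sum_{\ell,k}(|\ell|+|k|)^\alpha|\hat u(\omega\cdot\ell,k)|<\infty$ for some $\alpha=\alpha(d,\nu,\tau)\in(0,1)$.*

We add some comments.

1. **Phase space.** The Cauchy problem for (1.1) is locally well posed, by a contraction argument, in
$$E=\Big\{(u,u_t):\sum_k|\hat u_k|+(1+|k|)^{-1}|\widehat{(u_t)}_k|<\infty\Big\}.$$
A solution satisfies $\Box u\in\mathcal W$. Since $|\sigma|\le|k|+\big||k|^2-\sigma^2\big|^{1/2}$, it is a continuous global trajectory in $E$.

2. **Invariant tori.** In Theorem 1.3, multiplying $\hat u(\sigma,k)$ by $\chi(\sigma)$, for a character $\chi$ of $\Gamma$, gives another solution. This embeds the compact dual group of $\Gamma$ in $E$ as an invariant set on which the flow is a translation. In particular one obtains infinite-dimensional tori with any prescribed rationally independent sequence of frequencies. For $\Gamma=\mathbb Q$ one obtains a solenoid.

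3. **The assumptions (A1)–(A2).** For even $V$ and a constant cubic coefficient, they follow from the Diophantine, first Melnikov and twist conditions of [4]. They also hold for $V=m>0$ and $\Psi_j=e^{ik_j\cdot x}$ with distinct $|k_j|$, for all but finitely many $m$. Indeed, the matrix $(2-\delta_{jk})$ is invertible, and the algebraic functions $m\mapsto\sqrt{n+m}$, $n\in\mathbb N$, are linearly independent.

4. **What is not proved.** We do not claim that our solutions are smooth or have finite energy. The symmetry (1.2) and the exact cubic form of the nonlinearity are both used. Thus Theorem 1.1 does not contain the theorem of [4], which gives $C^\infty$ solutions for a wider class of equations, on a Cantor set of frequencies.

### 1.3 Outline of proof

The symbol of $\Box$ is the Lorentzian form $Q(p)=|k|^2-\sigma^2$. To cancel a term $2r\cos(p\cdot X)$ of the error, we add three waves of amplitude $|r/6|^{1/3}$ whose frequencies satisfy $z_1+z_2+z_3=p$. Their product contains the required term. Three side effects must be handled.

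**The equations of the new waves.** Each wave has to satisfy its own equation. By evenness this equation is real, so it can be solved by prescribing the value of $Q(z_i)$. The harmonics $nz_i$ are as close to resonance as $z_i$ itself, so the waves cannot be pure cosines. Their profiles are constructed in Section 2.

**The remaining products.** These are removed by division by $Q$, provided that $Q$ is large at their frequencies. In Section 3 we find triples with prescribed sum, almost prescribed values $Q(z_i)$, and this separation property. This is where we use $d\ge2$ and the density of $\Gamma$.

**The mass shift.** The variance of the new waves changes the effective mass. We subtract it from the reserve $c$, which tends to zero along the iteration.

Section 4 combines these ingredients in one iterative step. Section 5 contains the proofs of the theorems.

### 1.4 Basic notation

We write $B(p,p')=k\cdot k'-\sigma\sigma'$, so that $Q(p)=B(p,p)$, and $|p|$ for the Euclidean norm. We shall often use
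$$[u+v]\le[u]+[v],\qquad[uv]\le[u][v],\qquad\|u\|\le[u]^3 .$$
The first two inequalities remain true with $1/9$ in place of the exponent $1/3$. Both sums are finite for $V$ and $f$.

In the Diophantine case, the *height* of $p=(\omega\cdot\ell,k)$ is the $\ell^1$-norm of $(\ell,k)$. A non-zero element of height at most $h$ has norm bounded below by a constant times $h^{-\tau}$.

## 2. Wave profiles

In this section we solve the equations of the three waves attached to one Fourier mode of the error. A *profile* is a real even trigonometric polynomial $W(y)=\sum_n\hat W(n)e^{iny}$ containing only odd harmonics.

**Lemma 2.1 (Profiles).** *There is an absolute constant $\eta_0>0$ with the following property. Let $\beta\ne0$, $a>0$ and $N\ge3$. Let $a_1,a_2,a_3\in\{a,-a\}$, and let $b_n=b_{-n}$ be real numbers with $|b_n|\le b$. Assume $a^2+ab\le\eta_0|\beta|$.*

*Then there are profiles $W_1,W_2,W_3$ of degree at most $N$ and real numbers $\lambda_i$, with $|\lambda_i+\beta|\le|\beta|/2$, such that*
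$$\hat W_i(\pm1)=a_i,\qquad\sum_{|n|\ge3}10^{|n|}|\hat W_i(n)|\le a, \tag{2.1}$$
*and, for $\{i,i',i''\}=\{1,2,3\}$ and $|n|\le N$,*
$$\big(n^2\lambda_i+\beta-3\kappa\langle W_i^2\rangle\big)\hat W_i(n)+\kappa\widehat{W_i^3}(n)+6\kappa b_n\hat W_{i'}(n)\hat W_{i''}(n)=0. \tag{2.2}$$

*Proof.* The norm $\|W\|_*=\sum10^{|n|}|\hat W(n)|$ is an algebra norm. Let $\mathcal K$ be the compact convex set of triples of profiles of degree at most $N$ satisfying (2.1). On $\mathcal K$ we have $\|W_i\|_*\le21a$.

Write (2.2) as $(n^2\lambda_i+\beta)\hat W_i(n)+\hat{\mathcal N}_i(n)=0$. Then $\mathcal N_i$ is a profile, and
$$\|\mathcal N_i\|_*\le C(a^3+ba^2)\le C\eta_0|\beta|a .$$
Define $\lambda_i=-\beta-\hat{\mathcal N}_i(1)/a_i$. This solves the equations with $n=\pm1$. For small $\eta_0$ we have $|\lambda_i+\beta|\le|\beta|/2$, and hence $|n^2\lambda_i+\beta|\ge3|\beta|$ for $|n|\ge3$.

Consider the map which keeps $\hat W_i(\pm1)$ and replaces $\hat W_i(n)$, for $3\le|n|\le N$, by $-\hat{\mathcal N}_i(n)/(n^2\lambda_i+\beta)$. It is continuous, and it sends $\mathcal K$ into itself if $\eta_0$ is small. Brouwer's theorem gives a fixed point. ∎

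From (2.1) we obtain
$$\sum_n|\hat W_i(n)|\le3a,\qquad 2a^2\le\langle W_i^2\rangle\le3a^2,\qquad\widehat{W_i^2}(2)\ge\frac{a^2}2,\qquad|\widehat{W_i^3}(n)|\le(21a)^3\,10^{-|n|}. \tag{2.3}$$

**Remark 2.2 (Single waves).** If all $b_n=0$, the three equations decouple, and we may replace $W_2,W_3$ by zero. The resulting triple $(W_1,0,0)$ solves (2.2) for every choice of the $b_n$.

## 3. Resonant triples and separation properties

The goal of this section is Proposition 3.3, which places the new waves in frequency space. In Section 3.1, constants depend only on $d$ unless otherwise stated.

### 3.1 One triple

**Lemma 3.1.** *Let $v\in\mathbb S^{d-1}$ and $r\in[1,2]$ be independent and uniformly distributed, and put $\bar v=(1,v)$. For $\eta\in\mathbb R^{1+d}\setminus\{0\}$, $\epsilon>0$ and any measurable real function $A(v)$,*
$$\mathbb P\big(|B(\eta,\bar v)|\le\epsilon|\eta|\big)\le C\epsilon^{1/2},\qquad\mathbb P\big(|rB(\eta,\bar v)-A(v)|\le\epsilon|\eta|\big)\le C\epsilon^{1/3}.$$

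*Proof.* Write $\eta=(\sigma,k)$, so that $B(\eta,\bar v)=k\cdot v-\sigma$. If $|k|\le|\eta|/4$, then $|B(\eta,\bar v)|\ge|\eta|/2$. Otherwise the first event confines $v$ to a slab of width at most $8\epsilon$. Since $d\ge2$, such a slab has spherical measure $O(\epsilon^{1/2})$.

For the second bound, discard the event $|B(\eta,\bar v)|\le\epsilon^{2/3}|\eta|$. For each remaining $v$, the variable $r$ is confined to an interval of length $2\epsilon^{1/3}$. ∎

**Lemma 3.2 (One resonant triple).** *Let $H\ge2$. Let $p\in G$ satisfy $1/H\le|p|\le H$, let $\lambda_1,\lambda_2,\lambda_3\in[-H,H]$, and let $\mathcal E\subset\mathbb R^{1+d}$ have at most $H$ elements. There are $z_1,z_2,z_3\in G$ with*
$$z_1+z_2+z_3=p,\qquad|Q(z_i)-\lambda_i|\le1/H,$$
*such that, for all $\eta\in\mathcal E$ and all integers $|m|,|n|\le H$:*

*(i) if $n\ne0$, then $|\eta+nz_1|\ge1$; if moreover $|\eta|\ge1/H$, then $|Q(\eta+nz_1)|\ge H$;*

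*(ii) if $m\ne n$, the same two assertions hold for $\eta+mz_2+nz_3$;*

*(iii) if $m\ne n$ and $mn\ne0$, then $|Q(mz_2+nz_3)|\ge H$.*

*In the Diophantine case, if $H$ is large in terms of $\omega$, then $z_2$ and $z_3$ have height at most $H^{C(d,\tau)}$.*

Note that the elements of $\mathcal E$ may be arbitrarily large.

*Proof.* Put $K=C_dH^{40}$ with $C_d$ large. Let $v\in\mathbb S^{d-1}$ and $r_1,r_2\in[1,2]$ be independent and uniform. Discarding an event of probability $O(K^{-1/8})$, we assume $|B(p,\bar v)|\ge K^{-1/4}|p|$. Let $\varsigma=-\operatorname{sgn}B(p,\bar v)$.

**Step 1. The first wave.** Let $k_1$ be a lattice point nearest to $\varsigma r_1Kv$, and set
$$z_1^\circ=\Big(\varsigma\sqrt{|k_1|^2-\lambda_1},\,k_1\Big)=\varsigma r_1K\bar v+O(1),\qquad s=(s_0,s')=p-z_1^\circ .$$
Since $Q(z_1^\circ)=\lambda_1$, we have $Q(s)=2r_1K|B(p,\bar v)|+O(H^2)$. Therefore
$$K^{1/2}\le Q(s)\le CKH. \tag{3.1}$$
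The vector $e=s'/s_0$ satisfies $e=v+O(H/K)$ and
$$0<|e|^2-1=Q(s)/s_0^2\le CH/K .$$
As $d\ge2$, there is a unit vector $v'$ with $v'\cdot e=1$, that is, $v'\cdot s'=s_0$. Since $|v'-e|^2=|e|^2-1$, we have $v'=v+O((H/K)^{1/2})$.

**Step 2. The other two waves.** Let $k_2$ be a lattice point nearest to $r_2K^4v'$, and let $k_3=s'-k_2\in\mathbb Z^d$. Then
$$\sqrt{|k_2|^2-\lambda_2}-\sqrt{|k_3|^2-\lambda_3}=v'\cdot s'+O(K^{-2})=s_0+O(K^{-2}). \tag{3.2}$$
By density, choose $\sigma_2,\sigma_3\in\Gamma$ within $K^{-6}$ of $\sqrt{|k_2|^2-\lambda_2}$ and $-\sqrt{|k_3|^2-\lambda_3}$ respectively. Define
$$z_2=(\sigma_2,k_2),\qquad z_3=(\sigma_3,k_3),\qquad z_1=p-z_2-z_3 .$$
By (3.2), $z_1=z_1^\circ+O(K^{-2})$. Hence $Q(z_i)=\lambda_i+O(K^{-1})$ for $i=1,2,3$, and $Q(z_2+z_3)=Q(s)+O(K^{-1})$. We also have
$$z_1=\varsigma r_1K\bar v+O(1),\qquad z_2=r_2K^4\big(\bar v+O((H/K)^{1/2})\big),$$
$$\sigma_2=r_2K^4+O(1),\qquad z_2+z_3=O(K).$$

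**Step 3. Separation.** The identity
$$Q(mz_2+nz_3)=m(m-n)Q(z_2)+n(n-m)Q(z_3)+mn\,Q(z_2+z_3)$$
and (3.1) prove (iii). They also give $Q(mz_2+nz_3)=O(H^3K)$ for all $m,n$ under consideration.

Suppose $|\eta|\ge1/H$. Using $mz_2+nz_3=(m-n)z_2+n(z_2+z_3)$, we find
$$Q(\eta+nz_1)=Q(\eta)+2n\varsigma r_1K\,B(\eta,\bar v)+O(H^4|\eta|),$$
$$Q(\eta+mz_2+nz_3)=Q(\eta)+2(m-n)r_2K^4B(\eta,\bar v)+O(H^2K^{7/2}|\eta|).$$
Thus failure of a lower bound for $|Q|$ in (i) or (ii) implies
$$|r_iB(\eta,\bar v)-A(v)|\le CH^2K^{-1/2}|\eta|$$
for $i=1$ or $2$, with a function $A$ that does not depend on $r_1,r_2$. By Lemma 3.1, this event has probability $O(HK^{-1/6})$.

Now let $\eta\in\mathcal E$ be arbitrary, with time component $\sigma$. The time components of the two vectors in (i) and (ii) are
$$\sigma+n\varsigma r_1K+O(H)\qquad\text{and}\qquad\sigma+(m-n)r_2K^4+O(HK).$$
Each has modulus less than $1$ only on an event of probability $O(H/K)$.

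There are $O(H^3)$ events to avoid. Their total probability, including the event discarded at the start, is $O(H^4K^{-1/6}+K^{-1/8})$. This is less than $1$ for large $C_d$.

**Step 4. Heights.** In the Diophantine case, Dirichlet's principle gives $\ell\ne0$ with $|\ell|\le C_\omega K^6$ and $|\omega\cdot\ell|\le K^{-6}$. We also know that $|\omega\cdot\ell|\ge\gamma(C_\omega K^6)^{-\tau}$. We can therefore take for $\sigma_2,\sigma_3$ integer multiples of $\omega\cdot\ell$, with multipliers bounded by a power of $K$. ∎

### 3.2 Many triples

Fix $p_1,\dots,p_J\in G\setminus\{0\}$ and put $I=\{1,\dots,J\}\times\{1,2,3\}$. Let $e_i$, $i\in I$, be the standard basis of $\mathbb Z^I$. The group of *formal frequencies* is
$$\mathbf G=(G\oplus\mathbb Z^I)\big/\big\langle e_{j1}+e_{j2}+e_{j3}-p_j:\ 1\le j\le J\big\rangle .$$
It contains $G$. An element $q+\sum n_ie_i$ belongs to $G$ if and only if $n_{j1}=n_{j2}=n_{j3}$ for every $j$. We call an element of $\mathbf G$

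- *low* if it belongs to $G$;
- *pure* if it equals $ne_i$ with $n\ne0$;
- *mixed* otherwise.

A choice of $z_i\in G$ with $z_{j1}+z_{j2}+z_{j3}=p_j$ defines a homomorphism $\pi:\mathbf G\to G$ which fixes $G$ and sends $e_i$ to $z_i$.

An *$(F,N)$-word* is an element $q+\sum n_ie_i$ with $q\in F$, $|n_i|\le N$, and at most three non-zero $n_i$.

**Proposition 3.3 (Separation properties).** *Let $\lambda_i\in\mathbb R$ for $i\in I$, let $F\subset G$ be finite with $0\in F$, and let $N,\Lambda\ge1$. The $z_i$ can be chosen so that*

*(a) $|Q(z_i)-\lambda_i|\le1/\Lambda$ for all $i$;*

*(b) $\pi(\zeta)\ne0$ for every $(F,N)$-word $\zeta$ which is not low;*

*(c) $|Q(\pi(\zeta))|\ge\Lambda$ for every mixed $(F,N)$-word $\zeta$.*

*In the Diophantine case, suppose that $M$ is large in terms of $\omega$ and bounds $J,N,\Lambda$, the $|\lambda_i|$, and the heights of the $p_j$ and of the elements of $F$. Then the $z_i$ have height at most $M^{C(d,\nu,\tau)}$.*

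*Proof.* Let $D=\{np_j:|n|\le N,\ j\le J\}$, $F_1=F+D$ and $F_2=F_1+D$. We choose the triples successively. At stage $j$ we apply Lemma 3.2 with target $p_j$. For $\mathcal E$ we take the image under $\pi$ of the $(F_2,N)$-words that have at most two non-zero coefficients, all belonging to earlier triples.

We use the same $H$ at every stage. We take it larger than $2N$, $\Lambda$, $|\lambda_i|$, $|p_j|$, the possible cardinalities of $\mathcal E$, and $1/|q|$ for all $q\in F_1\setminus\{0\}$. In the Diophantine case a power of $M$ suffices. This gives (a) and the height bound.

Let $\zeta$ be an $(F_1,N)$-word which is not low, and let $j$ be the last triple occurring in it. The coefficients $n_1,n_2,n_3$ of this triple are not all equal. Using the relation $e_{j1}+e_{j2}+e_{j3}=p_j$, we can write either
$$\zeta=\tilde\zeta+(n_1-n_2)e_{j1}\qquad\text{if }n_2=n_3,$$
or
$$\zeta=\tilde\zeta+(n_2-n_1)e_{j2}+(n_3-n_1)e_{j3}\qquad\text{if }n_2\ne n_3 .$$
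In both cases $\pi(\tilde\zeta)\in\mathcal E$. Parts (i) and (ii) of Lemma 3.2 give
$$|\pi(\zeta)|\ge1. \tag{3.3}$$
This proves (b).

If $\zeta$ is a mixed $(F,N)$-word, then $\tilde\zeta$ is an $(F_1,N)$-word with at most two non-zero coefficients. If $\tilde\zeta\ne0$, it is either a non-zero element of $F_1$ or a word which is not low. By the choice of $H$ and by (3.3), $|\pi(\tilde\zeta)|\ge1/H$. Then (c) follows from (i) or (ii).

If $\tilde\zeta=0$, then, since $\zeta$ is not pure, $\zeta=me_{j2}+ne_{j3}$ with $m\ne n$ and $mn\ne0$. In this case (c) follows from (iii). ∎

## 4. The iterative step

The following proposition makes both the error and the reserve as small as we wish. The size of the correction is controlled by the old reserve.

**Proposition 4.1 (Iterative step).** *Let $(u,c)$ be admissible, with $\beta=\beta(u,c)$. Let $S\subset G$ be a finite symmetric set containing $0$ and $\operatorname{supp}\hat u$. Let $p^\circ\in G\setminus S$ and $0<\delta<c/2$. There are a trigonometric polynomial $u'\in\mathcal W$ and a number $c'\in(\delta/4,\delta]$ such that:*

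1. *$\langle u'\rangle=\langle R(u',c')\rangle=0$, $\ [R(u',c')]\le\delta$, and $|\beta(u',c')-\beta|\le\delta$;*
2. *$\|u'-u\|\le C_0(\sqrt c+c/\sqrt{|\beta|})$, with $C_0$ absolute;*
3. *$\hat u'=\hat u$ on $S$, and $\hat u'(p^\circ)\ne0$.*

*Moreover, let $P$ be large in terms of $V,f,\omega,d$, and suppose that*
$$P\ge\#S,\ \ \|u\|,\ \ c,\ \ 1/\delta,\ \ |\beta|,\ \ 1/|\beta| . \tag{4.1}$$
*In the Diophantine case, if $P$ also bounds the heights of $S\cup\{p^\circ\}$, then the frequencies of $u'$ have height at most $P^{C(d,\nu,\tau)}$.*

*Proof.* Write $R=R(u,c)$ and $\rho=[R]$, and fix $P$ as in the statement. We use a parameter $\vartheta=P^{-A}$, where $A$ is a large absolute constant chosen at the end. In Steps 1–5, the exponents $C$ in bounds of the form $P^C$ are absolute and **do not depend on $A$**.

Put $\Lambda=\vartheta^{-3}$, and let $N$ be the least integer $\ge3$ with $10^{-N/3}\le\vartheta$. Let $V_\vartheta$ be the truncation of $V$ to the modes $|\ell|+|k|\le1/\vartheta$. By smoothness, $[V-V_\vartheta]\le P\vartheta$.

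**Step 1. Profiles which cancel the error.** An *item* is a pair $(p,r)$ with $p\in G\setminus\{0\}$ and $r\in\mathbb R\setminus\{0\}$. It represents the function $2r\cos(p\cdot X)$, and its *amplitude* is $a=|r/6|^{1/3}$.

Since $\langle R\rangle=0$, the error $R$ is a sum of items $(p,\hat R(p))$, one for each pair $\pm p$ in its spectrum. We call these items the *roots*. They satisfy
$$\sum_{\rm roots}a\le\rho/3,\qquad\sum_{\rm roots}a^{1/3}\le P^C. \tag{4.2}$$
To see the second bound, note that at most $P$ roots have $p\in S$, and each has amplitude at most $\rho\le\sqrt c$. Outside $S$, the coefficients of $R$ are those of $Vu+\kappa u^3-f$, and the sum of their moduli to the power $1/9$ is at most $P^C$.

An item is *treated* if $a\ge\vartheta^{3/2}$. To a treated item we apply Lemma 2.1 with
$$b_n=\hat u(np),\qquad a_1=-\kappa\operatorname{sgn}(r)\,a,\qquad a_2=a_3=a .$$
The resulting profiles satisfy $6\kappa\hat W_1(1)\hat W_2(1)\hat W_3(1)=-r$. The *children* of the item are
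$$\big(np,\ 6\kappa\hat W_1(n)\hat W_2(n)\hat W_3(n)\big),\qquad3\le n\le N,\ n\text{ odd},$$
where those with zero coefficient are omitted. By (2.1), the $n$-th child has amplitude at most $10^{-n}a$.

We apply the same rule to the children, and so on. Items with the same frequency are kept separate. All amplitudes are at most $\rho$, so (1.3) guarantees the hypothesis of Lemma 2.1.

We have $\sum_{n\ge3\text{ odd}}10^{-n/3}<1/3$. Summing over generations and using (4.2), we get
$$\sum_{\text{all items}}a\le\rho/2,\qquad\sum_{\text{all items}}a^{1/3}\le P^C. \tag{4.3}$$
In particular, at most $P^C\vartheta^{-1/2}$ items are treated. By construction,
$$R+6\kappa\sum_{\rm treated}\ \sum_n\hat W_1(n)\hat W_2(n)\hat W_3(n)e^{inp\cdot X}=R_*, \tag{4.4}$$
where $R_*$ is the sum of the untreated items. By (4.3),
$$[R_*]\le4\sum_{\rm untreated}a\le4\vartheta\sum_{\rm untreated}a^{1/3}\le P^C\vartheta. \tag{4.5}$$

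**Step 2. Profiles which use up the reserve.** By (2.3) and (4.3), the sum of the variances $\langle W^2\rangle$ of the profiles chosen so far is at most $9\rho^2/4\le c/2$. Subtract this sum from $c$ and call the result $\tilde c$.

As long as $\tilde c>\delta$, we add a triple $(W,0,0)$ as in Remark 2.2, with amplitude
$$a=\min\big\{\sqrt{\eta_0|\beta|},\ \tfrac12\sqrt{\tilde c}\big\},$$
and subtract $\langle W^2\rangle$ from $\tilde c$. We assign to each such triple the target $p=(0,(1,0,\dots,0))$.

By (2.3), each subtraction leaves at least $\tilde c/4$. It either halves $\tilde c$ at least, or lowers it by at least $2\eta_0|\beta|$. The process therefore stops after at most $P^C$ steps, at a value $c'\in(\delta/4,\delta]$. The sum of the amplitudes used in this step is at most $C(\sqrt c+c/\sqrt{|\beta|})$.

At least one triple is added, because $c/2>\delta$. We denote by $W_*$ the non-zero profile of the first one. Its amplitude satisfies $a_*\ge P^{-C}$.

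Number the triples of Steps 1 and 2 by $j=1,\dots,J$, with targets $p_j$. We have obtained profiles $W_i$ and numbers $\lambda_i$, for $i\in I$, such that
$$\sum_i\langle W_i^2\rangle=c-c',\qquad\sum_{i,n}|\hat W_i(n)|\le C\Big(\sqrt c+\frac c{\sqrt{|\beta|}}\Big),\qquad\sum_{i,n}|n^2\hat W_i(n)|^{1/3}\le P^C. \tag{4.6}$$

**Step 3. The formal computation.** We work with finite sums $\sum d(\zeta)\mathbf e^\zeta$ in the group algebra of $\mathbf G$. This algebra contains the trigonometric polynomials with spectrum in $G$, and $[\cdot]$ is defined on it by the same formula. Put
$$\mathbf w=\sum_{i,n}\hat W_i(n)\mathbf e^{ne_i},$$
$$\mathbf D=\sum_{i,n}n^2\lambda_i\hat W_i(n)\mathbf e^{ne_i}+\big(V_\vartheta+3\kappa(u^2+c')\big)\mathbf w+3\kappa u\big(\mathbf w^2-(c-c')\big)+\kappa\mathbf w^3 .$$
Split $\mathbf D=\mathbf D_{\rm low}+\mathbf D_{\rm pure}+\mathbf D_{\rm mix}$ according to the type of the frequency.

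*The low part.* The terms linear in $\mathbf w$ have no low part. The low part of $\mathbf w^2$ is $\sum\langle W_i^2\rangle=c-c'$, so the third term has none either.

A monomial of $\mathbf w^3$ is low only in two cases: its three indices coincide and its harmonics add up to zero, or its indices form one triple and its harmonics are equal. The first case cannot occur, since the harmonics are odd. The second case gives the double sum in (4.4), to which the triples of Step 2 contribute nothing. Hence
$$R+\mathbf D_{\rm low}=R_* . \tag{4.7}$$

*The pure part.* Fix $i\in I$ and $n\ne0$. Let $i',i''$ be the other two indices in the triple of $i$, and let $p$ be its target. We compute the coefficient of $\mathbf e^{ne_i}$.

- The terms linear in $\mathbf w$ give $\big(n^2\lambda_i+\langle V\rangle+3\kappa(\langle u^2\rangle+c')\big)\hat W_i(n)$.

- In $u\mathbf w^2$ we need $q+m_1e_{i_1}+m_2e_{i_2}=ne_i$. If the coefficient vector $m_1e_{i_1}+m_2e_{i_2}-ne_i$ vanishes in $\mathbb Z^I$, then $q=0$, and $\hat u(0)=0$. Otherwise $\{i_1,i_2\}=\{i',i''\}$, $m_1=m_2=-n$ and $q=np$. The contribution is $6\kappa\hat u(np)\hat W_{i'}(n)\hat W_{i''}(n)$.

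- In $\mathbf w^3$ we need $m_1e_{i_1}+m_2e_{i_2}+m_3e_{i_3}-ne_i=0$ in $\mathbf G$. At most four indices occur, so the coefficient vector is a multiple of $e_{j1}+e_{j2}+e_{j3}$ for a single $j$. Since $p_j\ne0$, that multiple is zero. The contribution is therefore $\kappa\widehat{W_i^3}(n)+3\kappa\hat W_i(n)\sum_{k\ne i}\langle W_k^2\rangle$.

By the first identity in (4.6), the sum of these contributions is the left-hand side of (2.2). It vanishes for $|n|\le N$ and equals $\kappa\widehat{W_i^3}(n)$ for $|n|>N$. From (2.3) and (4.6) we obtain
$$[\mathbf D_{\rm pure}]\le P^C10^{-N/3}\le P^C\vartheta,\qquad[\mathbf D_{\rm mix}]\le P^C. \tag{4.8}$$

**Step 4. Choice of the frequencies.** Put
$$S^\circ=S\cup\{\pm p^\circ\},\qquad F_0=\operatorname{supp}\hat V_\vartheta\cup(S+S),\qquad F=F_0+S^\circ .$$
Apply Proposition 3.3 to the $(F,3N)$-words. The map $\mathbf e^\zeta\mapsto e^{i\pi(\zeta)\cdot X}$ is an algebra homomorphism which does not increase $[\cdot]$. We denote it by $\pi$ as well.

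Let $w=\pi\mathbf w=\sum_iW_i(z_i\cdot X)$. Expanding the cube gives
$$R(u+w,c')=R+\pi\mathbf D+(V-V_\vartheta)w+\sum_{i,n}n^2\big(Q(z_i)-\lambda_i\big)\hat W_i(n)e^{inz_i\cdot X}.$$
By (4.5)–(4.8) and Proposition 3.3(a),
$$[R(u+w,c')-\pi\mathbf D_{\rm mix}]\le P^C\vartheta. \tag{4.9}$$

Write $\mathbf D_{\rm mix}=\sum d(\zeta)\mathbf e^\zeta$. Its frequencies are mixed $(F_0,3N)$-words. By Proposition 3.3(c), the real even function
$$g=-\sum_\zeta\frac{d(\zeta)}{Q(\pi(\zeta))}e^{i\pi(\zeta)\cdot X}+\frac{2\vartheta^3}{1+|Q(p^\circ)|}\cos(p^\circ\cdot X)$$
satisfies $[g]\le P^C\vartheta$ and $[\Box g+\pi\mathbf D_{\rm mix}]\le2\vartheta$.

Set $u_1=u+w+g$. Every term of $R(u_1,c')-R(u+w,c')-\Box g$ contains a factor $g$, and its other factors have $[\cdot]\le P^C$ once $A$ is large. Together with (4.9), this gives
$$[R(u_1,c')]\le P^C\vartheta. \tag{4.10}$$

**Step 5. The mean value.** Let $e_*$ and $z_*$ be the formal and actual frequencies of $W_*$. Put $\phi=2\cos(2z_*\cdot X)$. We look for $u'=u_1+s\phi$ with $s\in\mathbb R$. Since $z_*\neq0$, we have $\langle\phi\rangle=\langle\phi^3\rangle=0$, and
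$$\langle R(u_1+s\phi,c')\rangle=\langle R(u_1,c')\rangle+s\big(2\hat V(2z_*)+6\kappa\widehat{u_1^2}(2z_*)\big)+3\kappa s^2\langle u_1\phi^2\rangle. \tag{4.11}$$

If $\zeta$ is a frequency of $V_\vartheta$ or of $(u+\mathbf w)^2$, then $\zeta-2e_*$ is an $(F,3N)$-word. By Proposition 3.3(b), and because $\pi$ fixes $G$, the equality $\pi(\zeta)=2z_*$ forces $\zeta=2e_*$. Thus $\hat V_\vartheta(2z_*)=0$.

The coefficient of $\mathbf e^{2e_*}$ in $(u+\mathbf w)^2$ is $\widehat{W_*^2}(2)\ge a_*^2/2$. Indeed, $W_*$ has no even harmonics, and the two other profiles in its triple vanish.

We know that $\|g\|+\|V-V_\vartheta\|\le P^C\vartheta^3$. Hence, for large $A$, the coefficient of $s$ in (4.11) has modulus at least $a_*^2\ge P^{-C}$. The constant term is $O(P^C\vartheta^3)$ by (4.10), and the coefficient of $s^2$ is $O(P^C)$. So (4.11) has a real zero with $|s|\le P^C\vartheta^3$.

This defines $u'$. Since $|Q(2z_*)|\le P^C$, the bound (4.10) also holds for $u'$, with a larger $C$.

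**Step 6. Conclusion.** Apart from $\pm p^\circ$, each frequency of $u'-u$ has the form $\pi(\zeta)$, where $\zeta$ is an $(F_0,3N)$-word which is not low. For $q\in S^\circ$, Proposition 3.3(b) applied to $\zeta-q$ shows that $\pi(\zeta)\ne q$. This proves item 3, and also $\langle u'\rangle=0$.

The same proposition gives $\langle(u+w)^2\rangle=\langle u^2\rangle+c-c'$. Therefore $\beta(u',c')=\beta+O(P^C\vartheta^3)$.

Choose $A$ so large that all the bounds $P^C\vartheta$ above are at most $1/P$. Since $1/P\le\min\{\delta,\sqrt c\}$, items 1 and 2 follow, using (4.6).

It remains to bound heights in the Diophantine case. A treated root either lies in $S+S+S$ or satisfies $|\widehat{(Vu-f)}(p)|\ge6\vartheta^{9/2}$. By smoothness of $V$ and $f$, its height is bounded by a power of $P$.

A treated descendant of a root at frequency $p$ has frequency $n_1\cdots n_mp$, where
$$n_1\cdots n_m\le10^{n_1+\dots+n_m}\le\rho\,\vartheta^{-3/2}.$$
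Thus all the data in Proposition 3.3 are bounded by a power of $P$. The same is then true of the heights of the $z_i$, and of all the frequencies of $u'$. ∎

## 5. Proof of the main theorems

### 5.1 The iteration: proof of Theorem 1.5

Enumerate $G$, by non-decreasing height in the Diophantine case. Put $c_0=\delta_0=c$. We construct admissible pairs $(u_n,c_n)$ and finite symmetric sets $S_n$.

Given $(u_n,c_n)$ and $S_n$, let $p_n^\circ$ be the first element of $G\setminus S_n$. Let $P_n$ be the maximum of $16/\delta_n$, $\#S_n$, a large constant $P_*$, and, in the Diophantine case, the heights of $S_n\cup\{p_n^\circ\}$. Apply Proposition 4.1 with
$$\delta=\delta_{n+1}:=1/P_n,$$
and set $S_{n+1}=S_n\cup\operatorname{supp}\hat u_{n+1}$. This is allowed because $\delta_{n+1}\le\delta_n/16$ and $c_n>\delta_n/4$.

We check that the induction continues if $P_*$ is large. Put $M=\|u_0\|+C_0(\sqrt c+c/\sqrt{|\beta|})+1$. The numbers $\delta_n$, $n\ge1$, decrease at least geometrically from $\delta_1\le1/P_*$. Items 1 and 2 of Proposition 4.1 therefore give, inductively,
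$$|\beta|/2\le|\beta(u_n,c_n)|\le2|\beta|,\qquad\|u_n\|\le M,\qquad\|u_{n+1}-u_n\|\le2C_0\sqrt{\delta_n}\quad(n\ge1). \tag{5.1}$$
For $n\ge1$ we have $[R(u_n,c_n)]\le\delta_n$. If $P_*$ is large, then
$$6\delta_n^2\le\delta_n/4<c_n,\qquad\delta_n^2+\delta_nM\le\eta_0|\beta|/2 .$$
Hence $(u_n,c_n)$ is admissible, and $P_n$ satisfies (4.1).

By (5.1), $u_n$ converges in $\mathcal W$ to a function $u$, and the bound for $\|u-u_0\|$ holds when $P_*$ is large. Since $c_n\to0$ and $\|R(u_n,c_n)\|\le\delta_n^3\to0$, the limit solves (1.1).

The coefficients on $S_n$ do not change after stage $n$. Every $p\notin S_0$ eventually enters some $S_n$, and it enters with a non-zero coefficient. This proves the assertions about $\hat u$.

In the Diophantine case, the height of $p_{n+1}^\circ$ exceeds the largest height in $S_{n+1}$ by at most one. Proposition 4.1 thus gives $C_1=C_1(d,\nu,\tau)\geq 1$ such that $P_{n+1}\le P_n^{C_1}$. For $n\ge1$, the frequencies of $u_{n+1}-u_n$ have height at most
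$$P_{n+1}\le P_{n-1}^{C_1^2}=\delta_n^{-C_1^2}.$$
By (5.1), the weighted series in Theorem 1.5 converges for $\alpha<1/(2C_1^2)$. ∎

The convergence of this weighted series implies $U\in C^\alpha(\mathbb T^{\nu+d})$. The Hölder assertion of Section 1.2 will therefore follow in each of the three applications below.

### 5.2 Proof of Theorem 1.1

Take $\Gamma=\omega\cdot\mathbb Z^\nu$, which is dense because $\nu\ge2$. Put
$$c=\varepsilon^3,\qquad\xi'=\xi-3\varepsilon\mathcal A^{-1}(1,\dots,1).$$
For small $\varepsilon$, the vector $\xi'$ stays in a compact subset of $(0,\infty)^\nu$. The coefficient of $e^{i\varphi_j}$ in $v_{\xi'}^3$ is
$$\sqrt{\xi_j'}\sum_k3(2-\delta_{jk})\,\xi_k'\,|\Psi_k|^2\Psi_j .$$
By (A1), the equation
$$\big((\mu\cdot\partial_\varphi)^2-\Delta+V\big)h=-\kappa\Big(v_{\xi'}^3-\sum_j(\mathcal A\xi')_j\sqrt{\xi_j'}\,\big(e^{i\varphi_j}\Psi_j+e^{-i\varphi_j}\overline{\Psi_j}\big)\Big)$$
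is solvable, one $\varphi$-mode at a time. Let $h$ be the solution orthogonal to the kernel. It is real, even and smooth, with bounds uniform in $\varepsilon$ and $\xi$. It contains only modes with $\sum|\ell_j|\in\{1,3\}$.

Set $u_0=\varepsilon v_{\xi'}+\varepsilon^3h$, evaluated at $\varphi=\omega t$. The choice of $\xi'$ gives
$$\mu_j^2-\omega_j^2+3\kappa c+\kappa\varepsilon^2(\mathcal A\xi')_j=0 .$$
Since $\omega-\mu=O(\varepsilon^2)$, it follows that $R(u_0,c)=O(\varepsilon^5)$ in every $C^r(\mathbb T^{\nu+d})$. In particular $[R(u_0,c)]\le C\varepsilon^{5/3}$. This bound persists, with a larger constant, if we truncate $u_0$ at a sufficiently high spatial frequency. We do so.

Both $u_0$ and $R(u_0,c)$ contain only modes with $\sum\ell_j$ odd. Their mean values are therefore zero. Moreover $\beta(u_0,c)\to\langle V\rangle$ as $\varepsilon\to0$, and $\langle V\rangle>0$ because $-\Delta+V>0$. Since $\varepsilon^{10/3}=o(c)$, the pair $(u_0,c)$ is admissible for $\varepsilon\le\varepsilon_0$, uniformly in $\xi\in\Xi$.

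Theorem 1.5 gives a solution with $\|U-u_0\|\le C\varepsilon^{3/2}$. Finally, $\|u_0-\varepsilon v_\xi\|\le C\varepsilon^2$. ∎

### 5.3 Proof of Theorem 1.2

Take $\Gamma=\omega\cdot\mathbb Z^\nu$. Let $u_*$ be the trigonometric polynomial with the prescribed coefficients, so that $\langle u_*\rangle=0$. For $k\in\mathbb Z^d$ large and $s\in\mathbb R$, put
$$u_0=u_*+2\cos(k\cdot x)+2s\cos(2k\cdot x).$$
The mean value $\langle R(u_0,c)\rangle=\langle Vu_0+\kappa u_0^3-f\rangle$ does not depend on $c$. It is an affine function of $s$ with slope $6\kappa+2\hat V(0,2k)$, which is non-zero for large $k$. Choose $s$ so that this mean value vanishes.

With $u_0$ now fixed, we have
$$[R(u_0,c)]\le C(1+c^{1/3}),\qquad|\beta(u_0,c)|\ge3c-C .$$
Thus $(u_0,c)$ is admissible for large $c$. Apply Theorem 1.5 with a set $S_0$ containing all the prescribed frequencies. ∎

### 5.4 Proof of Theorem 1.3

Take $u_0=0$ and $S_0=\{0\}$. Then $R(0,c)=0$ and $\beta=\langle V\rangle+3\kappa c$. For all small $c>0$ we have $|\beta|\ge c$, so the pair $(0,c)$ is admissible. Theorem 1.5 gives a solution with $\|u\|\le2C\sqrt c$ and $\hat u(p)\ne0$ for all $p\ne0$. ∎
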